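\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{slemma}[theorem]{Solving Lemma}
\newtheorem{clemma}[theorem]{Covering Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\def\K{{\mathbb K}}
\def\cc{{\mathfrak c}}
\def\KK{{\cal K}}
\def\BB{{\cal B}}
\def\arr{\longrightarrow}
\def\qed{\hfill$\square$\bigskip}

\begin{document}

\title{{\sc Complete Montel Spaces without Separable Quotients}
\footnotetext{AMS subject classification:
primary: 46A08, 46A11, 46A25; secondary: 03E75, 54E52\\
Key words and phrases: separable quotient problem, complete locally
convex spaces, Montel spaces, Baire spaces, duality}}
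\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The separable quotient problem of Banach and Mazur asks: {\it Does
every infinite-dimensional space have an infinite-dimensional separable
quotient}? For Banach spaces the question was recently shown to be
independent of ZFC, relative to a measurable cardinal \cite{O}. The
answer is positive for reflexive Fr\'echet spaces and negative for
barrelled spaces \cite{KST}.

We settle the problem for complete locally convex spaces, and for
complete reflexive ones. In ZFC we construct an infinite-dimensional
complete Montel space which is a Baire space and has no
infinite-dimensional separable or metrizable quotient. It is a closed
subspace of a product of Hilbert spaces. The construction alternates
$\omega_1$ times between two steps. One enlarges the dual by generic
functionals, and the other discards the unwanted points of the
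completion.
\end{abstract}

\section{Introduction}
Let $\K$ be the field of real or complex numbers and
$\cc=2^{\aleph_0}$. A {\it space} is a Hausdorff locally convex space
over $\K$, and quotients are taken modulo closed subspaces. We write
$X'$ for the continuous dual, $X^*$ for the algebraic dual and
$\widehat X$ for the completion of a space $X$. The product $\K^\omega$
is denoted by $P$, and countable sets may be finite. Recall that $X$ is
a {\it Montel space} if it is barrelled and its bounded sets are
relatively compact. Montel spaces are reflexive. Baire spaces are
barrelled, and their quotients are Baire spaces. For these facts see
\cite{Ko,PB}.

We say that $X$ has the {\it countable extension property} if every
linear functional on a subspace of countable dimension extends to a
member of $X'$. This property is the link to separable quotients.

\begin{observation}\label{obs}
Let $X$ be a Baire space with the countable extension property. Then
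all bounded subsets of $X$ are finite-dimensional, and $X$ is a Montel
space. If $X$ is separable or metrizable, then $X$ has finite
dimension.
\end{observation}

{\bf Proof.} If $x_n\ (n\in\omega)$ are linearly independent, then some
$f\in X'$ satisfies $f(x_n)=n$ for all $n$. This proves the first
assertion. It also settles the metrizable case, because an
infinite-dimensional metrizable space contains an independent null
sequence. A subspace of countable dimension can be separated from any
point outside it by a member of $X'$, so it is closed. Thus a separable
$X$ has countable dimension, and by the Baire property the dimension is
finite. \qed

We therefore look for a complete Baire space all of whose quotients
have the countable extension property. If $L:X\arr P$ is continuous and
linear and $\Lambda\in P^*$, then
\begin{equation}\label{comp}
\Lambda\circ L:X\arr\K
\end{equation}
vanishes on $\ker L$. So the extension property for quotients will
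follow if the maps (\ref{comp}) are continuous for sufficiently many
$\Lambda$. We cannot use all $\Lambda\in P^*$, as this would produce
quotients of dimension $\aleph_0$. The Solving Lemma \ref{solve}
supplies a family which is large enough and still allows us to keep the
Baire property.

Making the maps (\ref{comp}) continuous destroys completeness. The new
points of the completion need not respect the relation between $L$ and
$\Lambda\circ L$, and they must be discarded. For this the Covering
Lemma \ref{cover} maps a complete space onto the refined space. A point
of the cover carries a large number of extensions to $X^*$ of an
evaluation map on $X'$. Each test for being an evaluation on $X^*$ may
fail for countably many of these extensions. As there are more
extensions than tests, one extension passes them all. On the other
hand, any countably many extensions can be chosen freely, and this is
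what a category argument needs.

The cover has new continuous functionals, to which the first step must
be applied again. After $\omega_1$ rounds we obtain the

\begin{mtheorem}\label{main}
(ZFC) \ There is an infinite-dimensional complete Baire space $E$ such
that every quotient of $E$ has the countable extension property. In
particular $E$ is a Montel space, hence reflexive, and no
infinite-dimensional quotient of $E$ is separable or metrizable.
Moreover $E$ is isomorphic to a closed subspace of a product of Hilbert
spaces.
\end{mtheorem}

The construction can also be started from a prescribed Banach space,
which then becomes a continuous image of $E$, see Corollary
\ref{image}.

It remains to place the theorem among earlier results. Eidelheit
\cite{E} showed that every non-normable Fr\'echet space has $P$ as a
quotient. Infinite-dimensional Banach spaces have separable quotients
of infinite dimension if they are reflexive (Lindenstrauss \cite{L})
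or, more generally, dual spaces (Argyros, Dodos and Kanellopoulos
\cite{ADK}). Robertson \cite{R} treated strict (LF)-spaces. The problem
for arbitrary Banach spaces is independent of ZFC, relative to the
consistency of a measurable cardinal \cite{O}. Thus complete
counterexamples exist in some models of set theory, but under that
consistency assumption no Banach counterexample can be obtained in ZFC.

The closest earlier work in ZFC is due to K\k{a}kol, Saxon and Todd
\cite{KST}, who found barrelled spaces without infinite-dimensional
separable quotients. Such an example cannot in general be completed
without losing its property. For instance, the completion of an
infinite-dimensional space carrying a weak topology is a power of $\K$
and has the quotient $P$. We know of no earlier complete counterexample
in ZFC.

Some of our tools have well-known precedents. Amemiya and K\=omura
\cite{AK} used transfinite constructions of dual pairs to obtain
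incomplete Montel spaces. Dierolf \cite{D} proved that every space is a
quotient of a complete one; we need a different cover in order to
control the Baire property. Discarding unwanted functionals along a
chain of length $\omega_1$ is a familiar technique for reflexive
modules, see G\"obel and Shelah \cite{GS}. The Solving Lemma is a
Bernstein-type recursion based on results of Amitsur \cite{A} and
Mycielski \cite{M}.

\section{Generic functionals and complete covers}

Let $\Sigma=\omega_1\times\cc$. We first choose functionals
$\Lambda_s\in P^*\ (s\in\Sigma)$ for which many countable systems of
equations have solutions.

\begin{definition}\label{system}
Let $Z\neq0$ be a separable Fr\'echet space. A {\it system} on $Z$ is a
countable family of triples $(s_j,A_j,a_j)$ with the following
properties.
\begin{enumerate}
\item $s_j\in\Sigma$, the map $A_j:Z\arr P$ is continuous and linear,
and $a_j\in Z'$.
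\item For each $s\in\Sigma$, no non-trivial finite linear combination
of the maps $A_j$ with $s_j=s$ has finite rank.
\end{enumerate}
\end{definition}

The next lemma is a form of Amitsur's lemma on locally linearly
dependent operators \cite{A}. We include its short proof.

\begin{lemma}\label{amitsur}
Let $A_1,\dots,A_m:Z\arr P$ be linear maps such that no non-trivial
linear combination of them has finite rank. For every $r\geq1$ there
are $z_1,\dots,z_r\in Z$ such that the $mr$ vectors $A_jz_l$ are
linearly independent.
\end{lemma}

{\bf Proof.} By induction on $r$ it suffices to find, for a given
finite-dimensional $W\subseteq P$, some $z$ with $A_1z,\dots,A_mz$
independent modulo $W$. Choose $z$ such that the rank $\rho$ of these
vectors modulo $W$ is maximal, and suppose that $\rho<m$. We may assume
that $A_1z,\dots,A_\rho z$ are independent modulo $W$. Some non-trivial
combination $A$ of the $A_j$ satisfies $Az\in W$.

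If $w\in Z$ and $t\neq0$, then $Aw\equiv t^{-1}A(z+tw)$ modulo $W$. By
maximality of $\rho$ the vectors
$$A_1(z+tw),\ \dots,\ A_\rho(z+tw),\ Aw$$
are dependent modulo $W$. Linear dependence is a closed condition in
$P/W$, so we may let $t$ tend to $0$. It follows that $Aw$ lies in
$W+\langle A_1z,\dots,A_\rho z\rangle$ for all $w$. Thus $A$ has finite
rank, a contradiction. \qed

We also use Mycielski's theorem \cite{M}, see
\cite[Theorem 19.1]{Ke}: {\it If $Z$ is a non-empty perfect Polish
space and $R_n\subseteq Z^{r_n}\ (n\in\omega)$ are meagre, then there
is a Cantor set $Q\subseteq Z$ such that no tuple of pairwise distinct
points of $Q$ belongs to any $R_n$.}

\begin{slemma}\label{solve}
There are $\Lambda_s\in P^*\ (s\in\Sigma)$ such that the following
holds.
\begin{enumerate}
\item For each $\alpha<\omega_1$, every linear functional on a subspace
of $P$ of countable dimension is a restriction of
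$\Lambda_{\alpha,\gamma}$ for some $\gamma<\cc$.
\item For every system $(s_j,A_j,a_j)$ on a separable Fr\'echet space
$Z\neq 0$ and every dense $G_\delta$-set $O\subseteq Z$ there is
$z\in O$ with
$$\Lambda_{s_j}(A_jz)=a_j(z)\ \mbox{ for all } j.$$
\end{enumerate}
\end{slemma}

{\bf Proof.} There are $\cc$ partial functionals as in (i). For each
$\alpha$ we list them as first approximations to the
$\Lambda_{\alpha,\gamma}\ (\gamma<\cc)$. Any further extension will
then satisfy (i).

Up to isomorphism there are $\cc$ separable Fr\'echet spaces. Each
carries at most $\cc$ systems and has at most $\cc$ subsets of type
$G_\delta$. So we can list all tasks in (ii) in order type $\cc$ and
treat them by recursion, taking unions at limits. At each step we add
only countably many vectors to the domain of each $\Lambda_s$. At step
$\xi<\cc$ the current domain $D_s$ of $\Lambda_s$ therefore satisfies
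\begin{equation}\label{dim}
\dim D_s\leq|\xi|+\aleph_0<\cc.
\end{equation}

Let $Z$, $(s_j,A_j,a_j)$ and $O$ form the task at step $\xi$. Take
$r\geq1$ and finitely many indices $j$ with a common value $s_j=s$.
Consider the set of all $(z_1,\dots,z_r)\in Z^r$ for which the
corresponding vectors $A_jz_l$ are dependent. By Lemma \ref{amitsur}
some maximal minor of their coordinate matrix is not identically zero
on $Z^r$. This minor is a continuous polynomial function, so its zero
set is closed and nowhere dense. Hence the set under consideration is
meagre.

Apply Mycielski's theorem to these countably many sets and to
$Z\setminus O$. We get $Q\subseteq O$ of cardinality $\cc$ such that
for each $s$ the family
$$(A_jz:\ s_j=s,\ z\in Q)$$
is linearly independent. For fixed $s$ the subspaces
$W_{s,z}=\langle A_jz: s_j=s\rangle$, $z\in Q$, are thus independent,
and at most $\dim D_s$ of them meet $D_s$ non-trivially. Only countably
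many $s$ occur in the system. By (\ref{dim}) we find $z\in Q$ with
$W_{s,z}\cap D_s=0$ for all of them. Now extend the functionals by
putting $\Lambda_{s_j}(A_jz)=a_j(z)$.

After all steps we extend each $\Lambda_s$ linearly to $P$. \qed

We turn to completeness. Call a set {\it small} if its cardinality is
less than every uncountable strongly inaccessible cardinal. The
continuum is small, and smallness is preserved by power sets and by
countable products. The Mackey--Ulam theorem \cite[\S 28.8]{Ko} states
that $\K^\Gamma$ is bornological if $\Gamma$ is small. Applied to a
Hamel basis $\Gamma$ of $X$ it gives the following.

\begin{observation}\label{MU}
If $X$ is small, then every linear functional on $X^*$ which is bounded
on all pointwise bounded sets is the evaluation at a point of $X$.
\end{observation}

\begin{definition}\label{defcover}
Let $X$ be a small space. Let $\KK$ be the set of all sequences
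$K=(g_n)_{n\in\omega}$ in $X^*$ such that $(g_n(x))_n\in\ell_2$ for
every $x\in X$, and let $I$ be a set of cardinality
$(|\KK|+\aleph_0)^+$. The {\it cover} $C(X)$ consists of all triples
$(x,u,e)$, where $x\in X$, $u=(u_i)_{i\in I}$ is a family of linear
functionals on $X^*$, and $e=(e_K)_{K\in\KK}$ is a family of functions
$e_K:I\times\omega\arr\K$, subject to the following conditions.
\begin{enumerate}
\item $u_i(f)=f(x)$ for all $i\in I$ and $f\in X'$.
\item For all $K\in\KK$ and $n\in\omega$ the {\rm column}
$(e_K(i,n))_{i\in I}$ belongs to $\ell_2(I)$.
\item For all $K=(g_n)\in\KK$ and $i\in I$ the {\rm row}
$(u_i(g_n)-e_K(i,n))_{n\in\omega}$ belongs to $\ell_2$.
\end{enumerate}
We give $C(X)$ the initial topology for the projection to $X$, the
scalar maps $u_i(g)\ (i\in I,\ g\in X^*)$, the column maps into
$\ell_2(I)$ and the row maps into $\ell_2$.
\end{definition}

Clearly $C(X)$ is a small Hausdorff locally convex space. The next
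lemma says that countably many of the $u_i$ are restricted only by (i).

\begin{lemma}\label{lift}
Let $x\in X$, let $I_0\subseteq I$ be countable and let
$\KK_0\subseteq\KK$. Suppose that we are given functionals
$u_i\ (i\in I_0)$ satisfying (i), and functions $e_K\ (K\in\KK_0)$
which vanish outside $I_0\times\omega$, satisfy (ii), and satisfy (iii)
for $i\in I_0$. Then these data are part of an element $(x,u,e)$ of
$C(X)$.
\end{lemma}

{\bf Proof.} For $i\notin I_0$ let $u_i$ be the evaluation at $x$ and
put $e_K(i,n)=0$ for all $K$ and $n$. The corresponding rows are the
sequences $(g_n(x))_n$, which lie in $\ell_2$.

List $I_0$ as $i_0,i_1,\dots$ without repetitions. For
$K=(g_n)\notin\KK_0$ put
$$e_K(i_k,n)=\begin{cases}u_{i_k}(g_n)&\mbox{if } n\geq k,\\
0&\mbox{if } n<k.\end{cases}$$
Then all columns for $K$, and its rows with index in $I_0$, have finite
support. \qed

\begin{clemma}\label{cover}
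The space $C(X)$ is complete, and the projection $C(X)\arr X$ is a
continuous surjection.
\end{clemma}

{\bf Proof.} Surjectivity is the case $I_0=\KK_0=\emptyset$ of Lemma
\ref{lift}.

Consider a Cauchy net in $C(X)$. Its first components converge to some
$y\in\widehat X$, the functionals converge pointwise to linear
functionals $u_i$ on $X^*$, and the columns and rows converge in
$\ell_2(I)$ and $\ell_2$, respectively. Let $e_K$ be formed by the
limit columns. Then (ii) and (iii) hold for $(u,e)$, the rows in (iii)
are the limit rows, and $u_i(f)=f(y)$ for $f\in X'=(\widehat X)'$. We
only have to show that $y\in X$.

Each column has countable support, and there are fewer than $|I|$
columns. Hence some $i\in I$ satisfies $e_K(i,n)=0$ for all $K$ and
$n$. By (iii) we have
\begin{equation}\label{pass}
(u_i(g_n))_n\in\ell_2\ \mbox{ for every } (g_n)\in\KK.
\end{equation}
If $u_i$ were unbounded on a pointwise bounded set $B\subseteq X^*$, we
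could choose $h_n\in B$ with $|u_i(h_n)|\geq2^n$. The sequence
$(2^{-n}h_n)$ would belong to $\KK$ and violate (\ref{pass}). By
Observation \ref{MU} the functional $u_i$ is therefore the evaluation
at some $x\in X$. Now $f(x)=f(y)$ for all $f\in X'$, and so
$y=x\in X$. \qed

\section{Construction of the space in ZFC}

Fix $(\Lambda_s)$ as in the Solving Lemma \ref{solve}. We define an
inverse system of spaces $X_\alpha\ (\alpha\leq\omega_1)$ with
continuous linear connecting maps.

\begin{description}
\item[(a)] Let $X_0=\ell_2$.
\item[(b)] Suppose that $X_\alpha$ is given. Choose a set $\BB_\alpha$
of continuous linear maps $X_\alpha\arr P$ which represents a basis of
the vector space of all such maps modulo those of finite rank. Let
$X_\alpha^\#$ be $X_\alpha$ with the coarsest locally convex topology
which refines the given one and makes all
$$\Lambda_{\alpha,\gamma}\circ L\qquad(\gamma<\cc,\ L\in\BB_\alpha)$$
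continuous. Put $X_{\alpha+1}=C(X_\alpha^\#)$, with the projection onto
$X_\alpha$ as connecting map.
\item[(c)] For a limit ordinal $\alpha\leq\omega_1$ let $X_\alpha$ be
the projective limit of the $X_\beta\ (\beta<\alpha)$.
\end{description}

By induction $X_\alpha$ is small for $\alpha<\omega_1$, so (b) makes
sense. We put $E=X_{\omega_1}$ and write $p_\alpha:E\arr X_\alpha$ for
the canonical maps. Every $p_\alpha$ is surjective, because a point can
be lifted at successor steps by the Covering Lemma \ref{cover} and at
limit steps by (c).

If $L:X_\alpha\arr P$ is continuous of finite rank, then
$\Lambda\circ L$ is continuous for every $\Lambda\in P^*$. By linearity
we obtain
\begin{equation}\label{allL}
\Lambda_{\alpha,\gamma}\circ L\in(X_\alpha^\#)'\ \mbox{ for all }
\gamma<\cc\mbox{ and all continuous linear } L:X_\alpha\arr P.
\end{equation}

The topology of $X_\alpha$ is initial for a family of linear maps
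$T_t\ (t\in J_\alpha)$ into Hilbert spaces $H_t$. We start with the
identity $T_0$ of $X_0$ and $J_0=\{0\}$. The set $J_\alpha^\#$ arises
from $J_\alpha$ by adding the indices $t=(\alpha,\gamma,L)$, with
$T_t=\Lambda_{\alpha,\gamma}\circ L$, from (b). The set $J_{\alpha+1}$
arises from $J_\alpha^\#$ by adding indices for the scalar, column and
row maps of the cover. Each of these indices is a tuple recording
$\alpha$, the kind of the map and its parameters. At limits we take
unions, and we put $J=J_{\omega_1}$. By composition with the connecting
maps, $T_t$ is also regarded as a map on all later spaces. In the same
way $X_\alpha'\subseteq E'$.

To study category in $E$ we pass to separable Fr\'echet spaces. Let
$M$ be a countable elementary submodel of $(H(\chi),\in)$, for a large
regular $\chi$, which contains the entire construction as an element.
Recall that every countable set belonging to $M$ is a subset of $M$,
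and that $\delta=M\cap\omega_1$ is a countable limit ordinal. We have
$J\cap M\subseteq J_\delta$. Consider
$$\pi=(T_t)_{t\in J\cap M}:\ E\arr\prod_{t\in J\cap M}H_t,$$
and let $Z$ be the closure of $\pi(E\cap M)$. The set $E\cap M$ is
closed under addition and under multiplication by a dense set of
scalars. Hence $Z$ is a separable Fr\'echet space, and $Z\neq 0$.

If $\alpha\in M$ and $f\in X_\alpha'\cap M$, then by elementarity there
are a constant $c$ and a finite set $F\subseteq J_\alpha\cap M$ with
\begin{equation}\label{dom}
|f(x)|\leq c\sum_{t\in F}\|T_tx\|\ \mbox{ for all } x\in X_\alpha.
\end{equation}
The same holds for $X_\alpha^\#$ and $J_\alpha^\#$. In particular every
$f\in E'\cap M$ factors through $\pi$ and induces a continuous
functional on $Z$. If $L\in\BB_\alpha\cap M$, then all coordinates of
$L$ lie in $M$, so $L$ induces a continuous linear map
$\widetilde L:Z\arr P$. We consider the following equations for
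$z=(z_t)\in Z$:
\begin{equation}\label{eq}
\Lambda_{\alpha,\gamma}(\widetilde Lz)=z_t\qquad
\mbox{for all } t=(\alpha,\gamma,L)\in J\cap M.
\end{equation}

\begin{lemma}\label{solutions}
Every dense $G_\delta$-subset of $Z$ contains a solution of (\ref{eq}).
\end{lemma}

{\bf Proof.} By the Solving Lemma \ref{solve} we only have to check
Definition \ref{system}(ii). Fix $(\alpha,\gamma)\in M$, and let $A$ be
a non-trivial linear combination of distinct members of
$\BB_\alpha\cap M$. By the choice of $\BB_\alpha$ the map $A$ has
infinite rank. As $p_\alpha$ is surjective, the coordinates of $A$ span
an infinite-dimensional subspace of $\langle E'\cap M\rangle$.

The points of $E\cap M$ separate $\langle E'\cap M\rangle$. Indeed, the
span of finitely many functionals in $M$ belongs to $M$ and is
separated by a finite set of vectors, which can be chosen in $M$.
Therefore the map induced by $A$ on $Z$ has infinite rank as well. \qed

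\begin{lemma}\label{realize}
Every solution $z\in Z$ of (\ref{eq}) belongs to $\pi(E)$.
\end{lemma}

{\bf Proof.} Choose $b_m\in E\cap M$ with $\pi(b_m)\to z$. By recursion
on $\alpha\leq\delta$ we find $x_\alpha\in X_\alpha$, compatible with
the connecting maps, such that
\begin{equation}\label{ind}
T_tx_\alpha=z_t\ \mbox{ for all } t\in J_\alpha\cap M.
\end{equation}
Then any preimage of $x_\delta$ in $E$ is mapped to $z$ by $\pi$. We
take $x_0=z_0$, and at a limit we take the thread of the earlier
points.

Suppose that $x=x_\alpha$ has been found and $\alpha<\delta$, so that
$\alpha\in M$. By (\ref{dom}) and (\ref{ind}) we have
$f(p_\alpha b_m)\to f(x)$ for all $f\in X_\alpha'\cap M$. Hence
$Lx=\widetilde Lz$ for $L\in\BB_\alpha\cap M$. If
$t=(\alpha,\gamma,L)\in M$, then (\ref{eq}) gives
$$T_tx=\Lambda_{\alpha,\gamma}(Lx)
=\Lambda_{\alpha,\gamma}(\widetilde Lz)=z_t.$$
So (\ref{ind}) holds for all $t\in J_\alpha^\#\cap M$. Writing
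$X=X_\alpha^\#$ and applying (\ref{dom}) to $X$, we get
\begin{equation}\label{conv}
f(p_\alpha b_m)\to f(x)\ \mbox{ for all } f\in\langle X'\cap M\rangle.
\end{equation}

Let $I$ and $\KK$ be the sets used in the definition of $C(X)$. Put
$I_0=I\cap M$, $\KK_0=\KK\cap M$ and $V=\langle X^*\cap M\rangle$, and
write
$$p_{\alpha+1}b_m=(p_\alpha b_m,u^m,e^m).$$
We now define the data for Lemma \ref{lift}.

If $i\in I_0$ and $g\in X^*\cap M$, then $u_i^m(g)$ is a coordinate of
$\pi(b_m)$, so it converges. Thus $g\mapsto\lim_mu_i^m(g)$ is a linear
functional on $V$. Note that
$$V\cap X'=\langle X'\cap M\rangle.$$
For if $W$ is spanned by finitely many members of $X^*\cap M$, then
$W\cap X'$ belongs to $M$ and has a basis in $M$. By (\ref{conv}) and
Definition \ref{defcover}(i) the limit functional agrees on $V\cap X'$
with the evaluation at $x$. Hence it extends to a linear functional
$u_i$ on $X^*$ with $u_i(f)=f(x)$ for all $f\in X'$.

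If $K\in\KK_0$ and $n\in\omega$, then the columns $e^m_K(\cdot,n)$
converge in $\ell_2(I)$. Let $e_K(\cdot,n)$ be their limit. The support
of $e^m_K(\cdot,n)$ is a countable set in $M$, so it is contained in
$I_0$. Thus $e_K$ vanishes outside $I_0\times\omega$.

Finally let $K=(g_n)\in\KK_0$ and $i\in I_0$. The rows
$(u_i^m(g_n)-e^m_K(i,n))_n$ converge in $\ell_2$. All $g_n$ lie in $M$,
so the limit is $(u_i(g_n)-e_K(i,n))_n$. This verifies Definition
\ref{defcover}(iii) for $K$ and $i$.

Lemma \ref{lift} provides $x_{\alpha+1}=(x,u,e)\in X_{\alpha+1}$ with
these data. An index in $(J_{\alpha+1}\setminus J_\alpha^\#)\cap M$ has
all its parameters in $M$. The value of the corresponding map at
$x_{\alpha+1}$ is therefore one of the limits just taken, and
(\ref{ind}) holds for $\alpha+1$. \qed

\section{Proof of the Main Theorem}

Let $E$ be the space from Section 3. It maps onto $\ell_2$, so its
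dimension is infinite. We show first that
\begin{equation}\label{complete}
E\mbox{ is complete.}
\end{equation}
{\bf Proof.} The successor ordinals are cofinal in $\omega_1$. Hence
$E$ is the projective limit of the spaces $X_{\alpha+1}$, and these are
complete by the Covering Lemma \ref{cover}. \qed

It follows that $(T_t)_{t\in J}$ embeds $E$ as a closed subspace of a
product of Hilbert spaces. Next we claim that
\begin{equation}\label{baire}
E\mbox{ is a Baire space.}
\end{equation}
{\bf Proof.} A topological vector space which is not meagre in itself
is a Baire space. So it suffices to show that dense open sets
$O_k\subseteq E\ (k\in\omega)$ have a common point. Choose $M$ as in
Section 3 with $(O_k)\in M$, and let $\pi$ and $Z$ be as defined there.

For $b\in E$, a finite set $F\subseteq J$ and a rational $r>0$ put
$$U(b,F,r)=\{x\in E:\ \|T_tx-T_tb\|<r\mbox{ for all } t\in F\}.$$
These sets form a base of $E$. If $b,F\in M$, we also put
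$$\widetilde U(b,F,r)=\{z\in Z:\ \|z_t-T_tb\|<r\mbox{ for all }
t\in F\}.$$
These sets form a base of $Z$. Let $\widetilde O_k$ be the union of all
$\widetilde U(b,F,r)$ with $b,F\in M$ and $U(b,F,r)\subseteq O_k$.

The open set $\widetilde O_k$ is dense in $Z$. To see this, take
$b,F\in M$ and a rational $r>0$. The set $U(b,F,r)\cap O_k$ is
non-empty and open, and it belongs to $M$. By elementarity it contains
some $U(b',F',r')$ with $b',F'\in M$. Then $\pi(b')$ lies in
$\widetilde U(b,F,r)\cap\widetilde O_k$.

By Lemma \ref{solutions} there is a solution $z$ of (\ref{eq}) in
$\bigcap_k\widetilde O_k$. By Lemma \ref{realize} we have $z=\pi(x)$
for some $x\in E$. Since $\pi(x)\in\widetilde U(b,F,r)$ implies
$x\in U(b,F,r)$, the point $x$ belongs to every $O_k$. \qed

The last claim is that
\begin{equation}\label{cep}
\mbox{every quotient $E/N$ has the countable extension property.}
\end{equation}
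{\bf Proof.} Let $Y\subseteq E/N$ have countable dimension and let
$\lambda\in Y^*$. As $Y$ is a countable union of finite-dimensional
subspaces, countably many members of $(E/N)'$ separate its points. They
define a continuous linear map $\overline L:E/N\arr P$ which is
injective on $Y$. Let $q:E\arr E/N$ be the quotient map.

Each coordinate of $\overline L\circ q$ is dominated by a continuous
seminorm coming from some $X_\beta$ with $\beta<\omega_1$. There are
only countably many coordinates, and the $p_\beta$ are surjective.
Hence there are $\alpha<\omega_1$ and a continuous linear map
$L:X_\alpha\arr P$ with
$$\overline L\circ q=L\circ p_\alpha.$$
By part (i) of the Solving Lemma \ref{solve} we find $\gamma<\cc$ such
that $\Lambda_{\alpha,\gamma}(\overline Ly)=\lambda(y)$ for all
$y\in Y$. The map $p_\alpha:E\arr X_\alpha^\#$ is continuous, because
it factors through $X_{\alpha+1}$. By (\ref{allL}) the functional
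$$\Lambda_{\alpha,\gamma}\circ\overline L\circ q
=\Lambda_{\alpha,\gamma}\circ L\circ p_\alpha$$
is continuous on $E$. Thus $\Lambda_{\alpha,\gamma}\circ\overline L$ is
a continuous extension of $\lambda$ to $E/N$. \qed

By (\ref{baire}) and (\ref{cep}), Observation \ref{obs} applies to $E$
and to all its quotients. Together with (\ref{complete}) this proves
the Main Theorem \ref{main}. \qed

Apart from the embedding into a product of Hilbert spaces, the argument
used only that $X_0$ is a small Banach space of infinite dimension.
Changing (a) accordingly gives the following

\begin{corollary}\label{image}
(ZFC) \ Every small Banach space of infinite dimension is a continuous
linear image of a complete Baire Montel space which has no
infinite-dimensional separable or metrizable quotient.
\end{corollary}

In particular no separable closed subspace $S$ of infinite dimension in
such a space $E$ is complemented, or even quasi-complemented. Indeed,
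if $N$ is a closed subspace with $N\cap S=0$ and $N+S$ dense, then
$E/N$ is separable and has infinite dimension.

\end{document}
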